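\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rl}{{\cal F}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bd}{{\bf d}}
\newcommand{\be}{{\bf e}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newtheorem{assertion}{Assertion}
\numberwithin{equation}{section}
\begin{document}
\title{Functionals with only helical extremals\\ and the free energy of protein chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free energy of a protein chain is treated as an invariant functional
on space curves. Feoli, Nesterenko and Scarpetta showed that a density
which depends on the curvature alone, and has only helices as extremals,
must be linear. We solve this inverse problem for the general smooth
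density containing derivatives of the position vector up to the third
order, that is, for an arbitrary function of the curvature, its derivative
and the torsion. The answer includes a family with one free function,
which realizes an arbitrarily prescribed dependence of the helix radius on
the pitch angle, and an exceptional four-parameter family. Densities
depending on curvature and torsion are classified on every connected
domain, and one more family appears there. In all these models every arc
of a stationary helix is a saddle point of infinite index. Thus, up to the
third order, a free energy with a locally minimizing helix necessarily has
nonhelical extremals as well. Two results for densities of arbitrary order
are also obtained.
\end{abstract}

\section{Introduction}

The helix is among the most common shapes taken by folded proteins, and it
is natural to ask how much this shape alone tells us about the free energy
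of the chain. In a continuum description the backbone is a curve $\bx(s)$
in three dimensional Euclidean space, with arc length $s$, curvature
$k(s)$ and torsion $\tau(s)$. A local free energy that is invariant under
rigid motions and reparametrizations has the form
\begin{equation}\label{F}
F=\int\rl(k,\tau,k',\tau',\ldots)\,ds ,
\end{equation}
where the prime stands for $d/ds$.

Feoli, Nesterenko and Scarpetta \cite{FNS} posed the inverse problem of
finding the densities all of whose extremals are helices. We shall call
such densities {\it helical}. Assuming that $\rl$ depends on $k$ only,
they obtained $\rl=\alpha+\beta k$. The wider model
\begin{equation}\label{affine}
\rl=\alpha+\beta k+\gamma\tau
\end{equation}
and its helical solutions are known from the theory of relativistic
particles \cite{KP,ABG}, and Barros and Ferr\'andez \cite{BF1} proposed it
for helices in nature. The same authors treated a different inverse
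problem, in which the extremals must include all curves with a given
constant ratio $\tau/k$, and were again led to linear densities
\cite{BF2}. Thamwattana, McCoy and Hill \cite{TMH} derived the variational
equations for $\rl(k,\tau,k',\tau')$ and noticed the special role of
functions homogeneous of degree one in $k$ and $\tau$. McCoy \cite{McCoy}
found classes of energies which have helices among their extremals. To our
knowledge, the helical densities have not been classified once a general
dependence on the torsion is allowed.

This dependence matters, because without it a chain and its mirror image
have the same free energy. The torsion contains $\bx'''$, and the most
general invariant density of this order is $\rl(k,k',\tau)$. Which of
these densities are helical, and are their helices minima of the free
energy? We answer both questions completely.

Throughout, densities and curves are of class $C^\infty$, and $k>0$. An
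extremal is a curve, however short, along which $\rl$ is defined and $F$
is stationary under variations of compact support. A helix is a curve with
constant $k$ and $\tau$, circles included. A density without extremals
counts as helical; this causes no ambiguity, since the extremals of each
helical density will be listed. Our main result is the following.

\begin{assertion}
Let $\rl(k,k',\tau)$ be defined for $k$ in an open interval
$I\subset(0,\infty)$ and for all real $k'$ and $\tau$. It is helical if
and only if, up to a total derivative $\ell(k)k'$, either
\begin{equation}\label{one}
\rl=\alpha+k\,\psi(\tau/k),\qquad \alpha\ne0,
\end{equation}
with an arbitrary smooth function $\psi$, or
\begin{equation}\label{two}
\rl=\alpha+\gamma\tau+\beta\,\sqrt{k^2-n^2+
\left(\tau+\frac{n\,k'}{k\sqrt{k^2-n^2}}\right)^{2}}
\end{equation}
with constants such that $\beta\gamma n\ne0$ and $|n|\le\inf I$, or
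$\rl=\gamma\tau$ with $\gamma\neq0$.
\end{assertion}

The result of Ref.~\cite{FNS} is the case of constant $\psi$, and the only
polynomials in this list are of the form (\ref{affine}). A
phenomenological density need not make sense for all values of the
torsion. When $k'$ is absent we can remove that requirement too.

\begin{assertion}
Let $\rl(k,\tau)$ be defined on a connected open subset ${\cal U}$ of the
half-plane $k>0$. It is helical if and only if one of the following holds:
\begin{itemize}
\item[a)] $\rl-k\rl_k-\tau\rl_\tau$ is a nonzero constant, that is, $\rl$
is locally of the form (\ref{one});
\item[b)] ${\cal U}$ does not meet the lines $\tau=\pm\tau_0$ and
\begin{equation}\label{three}
\rl=a\left(\tau_0+\frac{k^2}{\tau-\tau_0}\right)+\gamma(\tau-\tau_0),
\qquad a\tau_0\ne0;
\end{equation}
\item[c)] $\rl=\beta k+\gamma\tau$, and $\gamma k-\beta\tau$ has no zero
in ${\cal U}$.
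\end{itemize}
\end{assertion}

Here and below a variable used as a subscript denotes a derivative. The
families (\ref{one}) and (\ref{three}) contain positive convex densities,
so one might expect some of them to have stable helices. This never
happens.

\begin{assertion}
For each density of Assertions 1 and 2, and on each arc of each extremal,
the second variation of $F$ is negative definite on one infinite
dimensional space of compactly supported variations and positive definite
on another. This remains true if the length of the arc is kept fixed.
\end{assertion}

For densities of higher order we do not have a full classification, but we
prove two statements valid at every order. The family (\ref{one}) has an
extension containing a free function of any number of variables. On the
other hand, if the torsion is excluded, then $\alpha+\beta k$ remains the
only helical density, up to total derivatives, however many derivatives of
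$k$ are admitted.

The paper proceeds as follows. Section 2 puts the variational equations in
the form of balance laws in a suitably rotated frame. In Section 3 we
construct nonhelical extremals for all densities except a few degenerate
ones. The remaining densities are examined in Section 4, where Assertions
1 and 2 and the statements on higher orders are proved. Section 5 is
devoted to Assertion 3. Section 6 discusses what the results mean for
protein models.

\section{Euler-Lagrange equations in terms of force and torque}

The variational equations for (\ref{F}) are known to express the balance
of an internal force and an internal torque \cite{CCG,SH}. We need them in
a frame other than the Frenet basis $\be_1,\be_2,\be_3$, and therefore
give a short derivation.

For a smooth function $\varphi(k)$ put
$$
\bd_1=\be_1=\bx',\quad \bd_2=\cos\varphi\,\be_2+\sin\varphi\,\be_3,\quad
\bd_3=-\sin\varphi\,\be_2+\cos\varphi\,\be_3 .
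$$
Numerical subscripts on scalars will denote components in this frame. The
Frenet equations give $\bd_i'=\bO\times\bd_i$ with
\begin{equation}\label{Omega}
\Omega_1=\omega\equiv\tau+\varphi_k k',\qquad \Omega_2=k\sin\varphi,\qquad
\Omega_3=k\cos\varphi .
\end{equation}
A variation $\delta\bx$ stretches the curve,
$\delta\,ds=\varepsilon\,ds$, and rotates the frame,
$\delta\bd_i=\bw\times\bd_i$. Varying the relations $d\bx=\bd_1ds$ and
$\Omega_1ds=\bd_3\cdot d\bd_2$, and the cyclic permutations of the latter,
we find
\begin{equation}\label{var}
(\delta\bx)'=\varepsilon\,\bd_1+\bw\times\bd_1,\qquad
\delta(\Omega_i\,ds)=(\bw'\cdot\bd_i)\,ds .
\end{equation}

Suppose that the first variation has been brought to the form
\begin{equation}\label{dF}
\delta F=\int(\bM\cdot\bw'+H\varepsilon)\,ds,\qquad \bM'\cdot\bd_1=0 .
\end{equation}
Define the force by $\bP=H\bd_1+\bd_1\times\bM'$. Then $P_1=H$ and
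$\bM'=-\bd_1\times\bP$, and an integration by parts yields
\begin{equation}\label{dFP}
\delta F=\int\bP\cdot(\delta\bx)'\,ds .
\end{equation}
Tangential variations do not change $F$, so $\bP'\cdot\bd_1=0$. Thus the
relations
\begin{equation}\label{M}
\begin{aligned}
M_1'&=\Omega_3M_2-\Omega_2M_3,\\
M_2'&=\Omega_1M_3-\Omega_3M_1+P_3,\\
M_3'&=\Omega_2M_1-\Omega_1M_2-P_2
\end{aligned}
\end{equation}
and
\begin{equation}\label{id}
P_1'=\Omega_3P_2-\Omega_2P_3
\end{equation}
hold on every curve. A curve is an extremal exactly when $\bP$ is
constant, that is, when in addition
\begin{equation}\label{EL}
P_2'=\Omega_1P_3-\Omega_3P_1,\qquad P_3'=\Omega_2P_1-\Omega_1P_2 .
\end{equation}

Two forms of the density will be used repeatedly. For $\rl(k,k',\tau)$ we
take $\varphi=0$, so that $\bO=\tau\be_1+k\be_3$. By (\ref{var}),
$$
\delta k=\bw'\cdot\be_3-k\varepsilon,\quad
\delta\tau=\bw'\cdot\be_1-\tau\varepsilon,\quad \bw'\cdot\be_2=0,
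$$
and also $\delta(k')=(\delta k)'-k'\varepsilon$. Hence (\ref{dF}) holds
with
\begin{equation}\label{con1}
M_1=\rl_\tau,\quad M_3=\rl_k-(\rl_{k'})',\quad
P_1=\rl-k'\rl_{k'}-\tau M_1-kM_3 .
\end{equation}
The component $M_2$ does not contribute to $\delta F$. It is fixed by the
first of Eqs.~(\ref{M}), $M_2=M_1'/k$.

The second form is $\rl=\Phi(q,\omega)$, where $q(k)$ is a function with
$q_k>0$. Introduce the plane vectors $K(q)=(\Omega_2,\Omega_3)$ and
$\mu=(M_2,M_3)$. Since $\delta K=K_q\delta q$, Eq.~(\ref{var}) gives
(\ref{dF}) with
\begin{equation}\label{con2}
M_1=\Phi_\omega,\qquad \mu\cdot K_q=\Phi_q,\qquad P_1=\Phi-\bM\cdot\bO .
\end{equation}
The middle relation and the first of Eqs.~(\ref{M}) determine $\mu$
uniquely, because $K\cdot K_q=kk_q\ne0$.

Any smooth functions $k(s)>0$ and $\tau(s)$ are the curvature and torsion
of a curve. Therefore every local solution of (\ref{M}) and (\ref{EL}),
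supplemented by (\ref{con1}) or (\ref{con2}), gives an extremal.

\section{Construction of nonhelical extremals}

Whenever these equations can be solved for the derivatives of the
unknowns, the existence theorem for ordinary differential equations lets
us choose initial data that no helix satisfies. We first list four
situations in which a density fails to be helical for this reason.

\begin{itemize}
\item[i)] {\it $\rl_{k'k'}\rl_{\tau\tau}-\rl_{k'\tau}^2\ne0$ at some
point.} By continuity we may take $k'\ne0$ there. Near this point $k'$ and
$\tau$ are smooth functions of $k$, $u=\rl_{k'}$ and $M_1=\rl_\tau$.
Together with $u'=\rl_k-M_3$, Eqs.~(\ref{M}) and (\ref{EL}) form a first
order system for $k,u,M_1,M_2,M_3,P_2,P_3$. It has a solution with
$k'\ne0$.

\item[ii)] {\it $\rl=U(k,k')+V(k)\tau$ and $U_{k'k'}\ne0$ on an open set.}
Here $M_1=V$, $M_2=V_kk'/k$ and
\begin{align*}
M_3&=U_k+V_k\tau-U_{kk'}k'-U_{k'k'}k'',\\
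P_3&=(V_kk'/k)'+kV-\tau M_3 .
\end{align*}
For given $k,k',M_3,P_3$ these are linear equations for $k''$ and $\tau$,
with determinant $U_{k'k'}M_3-V_k^2/k$. Take initial values $k$,
$k'\ne0$, $\tau$ in the open set. The initial $k''$ can be chosen to give
$M_3$ any value, so the determinant can be made nonzero. The last of
Eqs.~(\ref{M}) and Eqs.~(\ref{EL}) then complete a first order system for
$k,k',M_3,P_2,P_3$.

\item[iii)] {\it $\rl=U(k)+\gamma\tau$ and $U_{kk}\ne0$ on an open set.}
For $\gamma=0$ this is the case treated in Ref.~\cite{FNS}. We have
$M_1=\gamma$, $M_2=0$, $M_3=U_k$ and $P_3=\gamma k-\tau M_3$. Near a point
with $U_k\ne0$ these relations determine $k$ and $\tau$ from $M_3$ and
$P_3$. The equation $M_3'=-P_2$ and Eqs.~(\ref{EL}) have a solution with
$P_2\ne0$, hence with $k'\ne0$.

\item[iv)] {\it $\rl=\Phi(q,\omega)$, and for some $q$, $\omega$ and $\mu$
with $\mu\cdot K_q=\Phi_q$,}
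\begin{equation}\label{det}
(\Phi_{qq}-\mu\cdot K_{qq})\,\Phi_{\omega\omega}-\Phi_{q\omega}^2\ne0 .
\end{equation}
Moving $\mu$ slightly along the line $\mu\cdot K_q=\Phi_q$, we may assume
that $\Omega_3M_2-\Omega_2M_3\ne0$. By (\ref{det}) and the implicit
function theorem, the first two relations (\ref{con2}) determine $q$ and
$\omega$ from $M_1,M_2,M_3$. Then (\ref{M}) and (\ref{EL}) form a closed
system, which has a solution with $M_1'\ne0$. On a helix
$M_1=\Phi_\omega$ is constant.
\end{itemize}

One degenerate situation needs more work. Let $n$ be a constant, and let
$\varphi$ be such that
\begin{equation}\label{gn}
\Omega_2=-n,\qquad \Omega_3=g\equiv\sqrt{k^2-n^2}>0,\qquad
\omega=\tau+\frac{nk'}{kg}\,.
\end{equation}
For $n=0$ this is the Frenet frame. Suppose that $\Phi(g,\omega)$ is a
helical density on a connected open set. Since $K_{gg}=0$, item iv)
implies
\begin{equation}\label{MA}
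\Phi_{gg}\Phi_{\omega\omega}=\Phi_{g\omega}^2 .
\end{equation}

Near a point with $\Phi_{\omega\omega}\ne0$ we use $g$ and $b=\Phi_\omega$
as coordinates, ranging over a rectangle. The function $\Phi-b\omega$ has
differential $\Phi_g\,dg-\omega\,db$, and by (\ref{MA}) it is linear in
$g$ at fixed $b$. With a dot for $d/db$, we thus have
\begin{equation}\label{Leg}
\Phi=A(b)+B(b)g+b\,\omega,\quad \omega=-\dot A-\dot Bg,\quad
\ddot A+\ddot Bg=-\frac1{\Phi_{\omega\omega}}\ne0 .
\end{equation}
Write $m=M_2$, $p=P_3$ and $D=b+B\dot B$. Relations (\ref{con2}) become
$M_1=b$, $M_3=B$, $P_1=A+nm$, and Eqs.~(\ref{M}) are equivalent to
\begin{equation}\label{bm}
b'=gm+nB,\qquad m'=p-\dot AB-gD,\qquad P_2=\dot Am-nD .
\end{equation}
When $P_2'$ is calculated from (\ref{bm}), the first of Eqs.~(\ref{EL})
turns into a relation without derivatives of the unknowns,
\begin{equation}\label{alg}
(\Gamma_1+\dot Bp)\,g+\Gamma_0+2\dot Ap=0,
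\end{equation}
where
$$
\Gamma_1=\ddot Am^2+n(1-\dot D)m+A-\dot AD,\qquad
\Gamma_0=B\,(n\ddot Am-n^2\dot D-\dot A^2).
$$

Take a point of the rectangle with $\dot Bg+2\dot A\ne0$ and any $m$ with
$gm+nB\ne0$, and solve (\ref{alg}) for $p$. For this value of $p$,
$$
\Gamma_1+\dot Bp=\frac{2\dot A\Gamma_1-\dot B\Gamma_0}{\dot Bg+2\dot A}\,.
$$
If the numerator is not zero, Eq.~(\ref{alg}) defines $g$ as a smooth
function of $b,m,p$ near the chosen values. Equations (\ref{bm}) and the
second of Eqs.~(\ref{EL}) then form a closed system for $b,m,p$. Its
solution has $b'\ne0$ and is not a helix.

The numerator must therefore vanish for all $m$ but one. This conclusion
applies to each $b$ with $(\dot A,\dot B)\ne(0,0)$, and by the last
relation (\ref{Leg}) the other values of $b$ are isolated. Hence the
numerator vanishes identically. Its coefficients at $m^2$, $m$ and $1$
give
\begin{equation}\label{cond}
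\begin{gathered}
\dot A\ddot A=0,\qquad n\,[\,2\dot A(1-\dot D)-B\dot B\ddot A\,]=0,\\
2\dot A(A-\dot AD)+B\dot B\,(n^2\dot D+\dot A^2)=0 .
\end{gathered}
\end{equation}
By the first equation $A=A_0+cb$ with constants $A_0$ and $c$, and then
$\ddot B\ne0$ by (\ref{Leg}). Since $\Phi_g=B(\Phi_\omega)$, we have
$\dot B=\Phi_{g\omega}/\Phi_{\omega\omega}$, so that
\begin{equation}\label{c}
c=-\frac{g\Phi_{g\omega}+\omega\Phi_{\omega\omega}}{\Phi_{\omega\omega}}\,.
\end{equation}
If $c=n=0$, Eqs.~(\ref{cond}) impose nothing further. Two other cases
remain.

Let $c=0$ and $n\ne0$. The zeros of $B\dot B$ are isolated, so the last of
Eqs.~(\ref{cond}) shows that $D$ is a constant $\gamma$. Then
$(b-\gamma)^2+B^2$ is a positive constant $\beta^2$, and $\omega=-\dot Bg$
implies that $(b-\gamma,B)$ is parallel to $(\omega,g)$. With a suitable
sign of $\beta$ and with $\alpha=A_0$, we obtain
\begin{equation}\label{root}
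\Phi=\alpha+\gamma\omega+\beta\sqrt{g^2+\omega^2},\qquad\beta\ne0 .
\end{equation}

Let $c\ne0$. Equations (\ref{cond}) now read $n\dot D=n$ and
$(c^2-n^2)B\dot B=2cA_0$. The product $B\dot B$ is constant, by the first
relation if $n\ne0$ and by the second if $n=0$. Call it $-2a$; then
$a\ne0$ because $\ddot B\ne0$. Putting $\tau_0=-c$, we have
$b=\gamma-B^2/(4a)$ with a constant $\gamma$, and $\omega-\tau_0=2ag/B$.
Substitution in (\ref{Leg}) gives
\begin{equation}\label{pole}
\Phi=a\left(\frac{\tau_0^2-n^2}{\tau_0}+\frac{g^2}{\omega-\tau_0}\right)
+\gamma(\omega-\tau_0),\qquad a\tau_0\ne0 .
\end{equation}

In both cases the formula extends to the whole connected domain. To see
this, consider the open set of points near which it holds with the given
constants, and a limit point of that set in the domain. In the case
(\ref{pole}) the limit point has $\omega\ne\tau_0$, since $\Phi$ is
locally bounded. By continuity $\Phi_{\omega\omega}$ equals
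$\beta g^2(g^2+\omega^2)^{-3/2}$ or $2ag^2(\omega-\tau_0)^{-3}$ there, so
it is not zero, and the quantity (\ref{c}) keeps its value. Hence a
formula of the same type holds near the limit point. The two analytic
expressions agree on an open set, and so coincide. The set is therefore
closed as well as open.

\section{Determining the admissible free energy densities}

We first find the extremals of the densities that survived Section 3, and
then show that no others have to be considered.

The family (\ref{one}) can be treated at once in arbitrary order. Let
\begin{equation}\label{all}
\rl=\alpha+k\,\psi\!\left(\sigma,\frac{d\sigma}{d\theta},\ldots,
\frac{d^N\sigma}{d\theta^N}\right),\qquad \sigma=\frac\tau k,\qquad
d\theta=k\,ds .
\end{equation}
The term $\int\psi\,d\theta$ is built from the forms $k\,ds$ and
$\tau\,ds$ alone, whose variations (\ref{var}) do not contain
$\varepsilon$. Integration by parts in $\theta$ therefore gives (\ref{dF})
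in the Frenet frame, with $H=\alpha$ and with $M_1$, $M_3$ depending only
on $\sigma$ and its $\theta$-derivatives. For $N=0$, and for any $N$ on a
curve with constant $\sigma$, they are $M_1=\psi_\sigma$ and
$M_3=\psi-\sigma\psi_\sigma$. From (\ref{M}) and (\ref{id}),
\begin{equation}\label{PW}
\bP=\alpha\,\be_1+kW\be_3,\qquad
W=\frac{d^2M_1}{d\theta^2}+M_1-\sigma M_3 .
\end{equation}
Equations (\ref{EL}) state that $P_3=kW$ is constant and
$\sigma P_3=\alpha$. If $\alpha\ne0$, then $P_3\ne0$ and $\sigma$ is
constant. Consequently $W$ is constant, and so is $k$. Thus {\it every
density (\ref{all}) with $\alpha\ne0$ is helical}. Its extremals are the
helices with
\begin{equation}\label{law1}
\tau\left[(1+\sigma^2)\psi_\sigma-\sigma\psi\right]=\alpha .
\end{equation}

Suppose instead that $\alpha=0$ and $N=0$. Where
$\psi_{\sigma\sigma}\ne0$, the condition $W=0$ is a regular second order
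equation for $\sigma(\theta)$. Any solution, with an arbitrary
$k(\theta)$, gives $\bP=0$, so the density is not helical. For
$\rl=\beta k+\gamma\tau$ we have $\bP=(\gamma k-\beta\tau)\be_3$. If the
coefficient vanishes at a point of the domain, it vanishes on the ray
through that point, and $k(s)$ is again arbitrary. If it has no zero, a
constant $\bP$ requires $\tau=0$ and a constant $\gamma k\neq0$, so all
extremals are circles.

Next consider (\ref{root}) with $n\ne0$. It differs from the expression
(\ref{two}) by the total derivative $\gamma\varphi_kk'$. Put
$(\omega,g)=\Lambda(\cos\zeta,\sin\zeta)$ with $\Lambda>0$ and
$0<\zeta<\pi$. Then $M_1=\gamma+\beta\cos\zeta$, $M_3=\beta\sin\zeta$, and
Eqs.~(\ref{M}), (\ref{con2}) give
\begin{equation}\label{P2}
M_2=-\frac{\beta(\zeta'+n)}{\Lambda},\quad P_1=\alpha+nM_2,\quad
P_2=-n\gamma,\quad P_3=M_2'+\gamma g .
\end{equation}
On an extremal, the first of Eqs.~(\ref{EL}) says that
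$(P_1,P_3)=\lambda(\cos\zeta,\sin\zeta)$. The factor $\lambda$ is
constant, because $|\bP|$ and $P_2$ are. Calculating
$P_3'\cos\zeta-P_1'\sin\zeta$ from (\ref{id}) and (\ref{EL}), we get
$\lambda(\zeta'+n)=n\gamma\Lambda$, or
$$
\lambda M_2=-n\beta\gamma .
$$
If $\gamma\ne0$, then $\lambda$ and $M_2$ are nonzero constants. The
relation $\lambda\cos\zeta=\alpha+nM_2$ makes $\zeta$ constant, and then
$\Lambda=-\beta n/M_2$ is constant. So the density is helical. Substituting
constant $k$ and $\tau$ in (\ref{EL}), we find that its extremals are the
helices with
\begin{equation}\label{law2}
\gamma\tau+\frac{\beta n^2}{\sqrt{k^2+\tau^2-n^2}}=\alpha .
\end{equation}
If $\gamma=0$, take any nonconstant $g(s)$ and solve
$\zeta'=-n+\alpha g/(n\beta\sin\zeta)$ locally. Then $M_2=-\alpha/n$ and
$\bP=0$, so the density is not helical.

The unusual form of (\ref{two}) has a geometrical explanation. The point
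$\by=\bx+\bd_3/n$ is the centre of a sphere of radius $1/|n|$ containing
the osculating circle, and $\by'=-(\omega/n)\bd_2$. Where $\omega\ne0$,
the tangent of the curve $\by$ turns at the rate $\Lambda$ and its
binormal at the rate $\zeta'+n$. Up to constant factors and boundary
terms, $\int\omega\,ds$, $\int\Lambda\,ds$ and $\int ds$ are thus the
length, total curvature and total torsion of $\by$. In other words,
(\ref{two}) is the model (\ref{affine}) for the curve of centres.

For the density (\ref{three}) put $v=\tau-\tau_0$ and $\eta=k/v$.
Equations (\ref{con1}) and (\ref{M}) give
\begin{gather*}
M_1=\gamma-a\eta^2,\qquad M_2=-2a\eta'/v,\qquad M_3=2a\eta,\\
P_1=\tau_0(a-M_1),\qquad P_2=-\tau_0M_2,\qquad P_3=M_2'+kM_1-\tau M_3 .
\end{gather*}
In terms of $Z=P_3+a\tau_0\eta$, Eqs.~(\ref{EL}) become
\begin{equation}\label{Z}
(\tau+\tau_0)Z=0,\qquad 2Z'=\tau_0(\tau+\tau_0)M_2 .
\end{equation}
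If the domain misses the line $\tau=-\tau_0$, then $Z=M_2=0$. Hence $\eta$
is constant, and $Z=0$ reads
\begin{equation}\label{law3}
v\,(\gamma-2a-a\eta^2)=a\tau_0 .
\end{equation}
So $v$ is constant too, and the extremals are exactly the helices obeying
(\ref{law3}). For instance, when $a>0$, $\tau_0>0$ and $\gamma>2a$, the
density is positive and convex in the region $\tau>\tau_0$ and has a
one-parameter family of helices there. If the domain meets the line
$\tau=-\tau_0$, consider curves with this constant torsion. For them
(\ref{Z}) reduces to $Z'=0$, a regular third order equation for $k$, and
the density is not helical.

We can now complete the proof of Assertion 2. Sufficiency has just been
shown. Conversely, let $\rl(k,\tau)$ be helical, and apply Section 3 with
$n=0$. By (\ref{MA}) the Hessian of $\rl$ is degenerate. If $c\ne0$ at
some point with $\rl_{\tau\tau}\ne0$, then (\ref{pole}) holds throughout
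${\cal U}$, and we are in case b). Otherwise (\ref{c}) and (\ref{MA}) show
that the Hessian annihilates the vector $(k,\tau)$ wherever
$\rl_{\tau\tau}\ne0$. On an open set where $\rl_{\tau\tau}=0$ we have
$\rl_{k\tau}=0$ by (\ref{MA}), and then $\rl_{kk}=0$ by item iii). The
Hessian thus annihilates $(k,\tau)$ on a dense set, hence everywhere. This
means that $\rl-k\rl_k-\tau\rl_\tau$ is a constant $\alpha$. For
$\alpha\ne0$ we are in case a). For $\alpha=0$ the discussion after
(\ref{law1}) shows that the Hessian vanishes and that we are in case c).

It remains to prove necessity in Assertion 1. By item i), a helical
density satisfies
\begin{equation}\label{MA2}
\rl_{k'k'}\rl_{\tau\tau}=\rl_{k'\tau}^2 .
\end{equation}
We use the cylinder theorem \cite{HN}: a complete smooth surface of zero
Gaussian curvature in three dimensional Euclidean space is invariant under
the translations in some fixed direction. By (\ref{MA2}) it applies, for
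each $k$, to the graph of $\rl$ over the whole $(k',\tau)$-plane.

Let $O$ be the open set of those $k\in I$ for which $\rl_{\tau\tau}$ is
not identically zero in $k'$ and $\tau$, and let $J$ be a component of
$O$. For $k\in J$ the direction of the cylinder has a nonzero
$k'$-component, since otherwise $\rl_\tau$ would be constant. Therefore
$$
\rl_{k'}=\nu(k)\,\rl_\tau+\ell(k).
$$
The functions $\nu$ and $\ell$ are smooth, because locally in $k$ one can
evaluate $\nu=\rl_{k'\tau}/\rl_{\tau\tau}$ at fixed $k'$ and $\tau$.
Choosing $\varphi$ with $\varphi_k=\nu$, we obtain
$\rl=\Phi(k,\omega)+\ell(k)k'$ over $J$. The last term does not affect
the extremals.

Apply item iv) with $q=k$. For each $k\in J$ there is an $\omega$ with
$\Phi_{\omega\omega}\ne0$, and the left-hand side of (\ref{det}) must
vanish on the whole line $\mu\cdot K_k=\Phi_k$. Hence $K_{kk}$ is parallel
to $K_k$, and $K(k)$ moves along a straight line. Adding a constant to
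$\varphi$ rotates this line, so we can arrange that $\Omega_2$ is a
constant $-n$ and that $\Omega_3$ has a positive derivative. Then
$\Omega_3>0$, since $\Omega_3\,d\Omega_3/dk=k$. We have arrived at the
situation (\ref{gn}), with $\Phi$ defined on a strip containing all values
of $\omega$.

Suppose that $n\ne0$ for some $J$. By Section 3, either (\ref{root}) or
(\ref{pole}) holds on the whole strip, and the pole at $\omega=\tau_0$
excludes the latter. Then $|\rl_{\tau\tau}(k,0,0)|=|\beta|/g\ge|\beta|/k$
on $J$. An endpoint of $J$ lying in $I$ would thus belong to $O$, which is
impossible. So $J=I$ and $|n|\le\inf I$. We saw that $\gamma$ cannot
vanish, and this gives (\ref{two}).

In the remaining case $\nu=0$ on all of $O$, so that $\rl_{k'\tau}=0$
there. For $k$ outside $O$ the same equality follows from (\ref{MA2}). If
$\rl_{k'k'}\ne0$ at some point, then $\rl_{\tau\tau}=0$ nearby, again by
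(\ref{MA2}), and item ii) gives a nonhelical extremal. Hence $\rl_{k'}$
depends on $k$ only. After removing a total derivative we may apply
Assertion 2 to the strip ${\cal U}=I\times\mathbb R$. Case b) is
impossible there, and case c) gives $\rl=\gamma\tau$ with $\gamma\ne0$.
Case a) gives (\ref{one}), because each ray $\tau=\sigma k$ meets the strip
in a connected set. This proves Assertion 1.

The free function in (\ref{one}) has a direct meaning. A helix has pitch
angle $\vartheta=\arctan\sigma$ and radius $R=k/(k^2+\tau^2)$. Writing
$\psi=\chi(\vartheta)/\cos\vartheta$, we turn (\ref{law1}) into
\begin{equation}\label{design}
\alpha R=\sin\vartheta\,\frac{d\chi}{d\vartheta}\,.
\end{equation}
Take any smooth function $R(\vartheta)$ on $(-\pi/2,\pi/2)$ with $R(0)=0$,
and put $\chi=\alpha\int R\,d\vartheta/\sin\vartheta$. The extremals are
then precisely the helices of pitch angle $\vartheta$ and radius
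$R(\vartheta)$, for those $\vartheta$ at which $R(\vartheta)>0$. For
example, they can all be made right-handed, with pitch angles in an
arbitrarily narrow interval. The model (\ref{affine}) allows only the law
$\alpha R=\sin\vartheta\,(\gamma\cos\vartheta-\beta\sin\vartheta)$.

We end this section with the densities $\rl(k,k',\ldots,k^{(N)})$ that are
defined on $I\times\mathbb R^N$ and do not contain the torsion.
Integration by parts gives (\ref{dF}) with $H$ a function of $k$ and its
derivatives, and with
$$
\bM=E\,\be_3,\qquad
E=\sum_{j=0}^N\left(-\frac d{ds}\right)^{j}
\frac{\partial\rl}{\partial k^{(j)}}\,.
$$
Here $P_2=-E'$ and $P_3=-\tau E$, while (\ref{id}) is the identity
$H'=-kE'$. Suppose that $E$ is not constant, and let $k^{(r)}$ be the
highest derivative on which it depends. By the identity, $H$ contains no
higher derivative. For plane curves Eqs.~(\ref{EL}) reduce to $E''=kH$.
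This equation can be solved for $k^{(r+2)}$ on the open set where
$\partial E/\partial k^{(r)}\ne0$, so it has solutions with $k'\ne0$. A
helical density must therefore have a constant $E=\beta$. Now fix
$k_0\in I$ and evaluate $\rl$ on the function $k_0+t(k-k_0)$. Its
$t$-derivative is $\beta(k-k_0)$ plus a total derivative in $s$.
Integrating over $0\le t\le1$, we conclude that {\it a helical density of
any order which does not contain the torsion equals $\alpha+\beta k$ up to
a total derivative}.

\section{Instability of the stationary helices}

By (\ref{dFP}), the second variation of $F$ at an extremal is the
symmetric form
$$
Q(\bz,\tilde\bz)=\int\delta_{\bz}\bP\cdot\tilde\bz'\,ds ,
$$
where $\delta_{\bz}\bP$ is the change of the force under $\delta\bx=\bz$.
For a compactly supported deformation $\bx(s,t)$ with initial velocity
$\bz$, we have $d^2F/dt^2=Q(\bz,\bz)$ at $t=0$.

To prove Assertion 3 it is enough to show that $Q$ takes both signs on
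every arc. Indeed, variations supported in disjoint subarcs are
$Q$-orthogonal, and this gives the two infinite dimensional spaces. Fixing
the length imposes one linear condition on $\bz$. Since $k>0$, the length
has a nonzero differential, so each $\bz$ obeying this condition is
tangent to a deformation of constant length.

For most of our densities the following observation suffices. Suppose that
$F$ is an affine function of $t$ along a deformation supported in the arc,
while $\delta_{\bz}\bP$ is not identically zero. Then $Q(\bz,\bz)=0$.
Having compact support, $\delta_{\bz}\bP$ is not constant, so
$Q(\bz,\tilde\bz)\ne0$ for some $\tilde\bz$ supported in the arc. Hence
$Q$ takes both signs on the span of $\bz$ and $\tilde\bz$.

Consider the densities (\ref{all}) with $\alpha\ne0$, or case c) of
Assertion 2. Choose a nonzero function $\varepsilon$ supported in the arc,
with $\int\varepsilon\,\be_1ds=0$, and deform the curve by
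$\partial\bx/\partial s=(1+t\varepsilon)\be_1$. The Frenet frame, $\theta$
and $\sigma$ do not change, so $F$ is affine in $t$. The curvature becomes
$k/(1+t\varepsilon)$, and (\ref{PW}) gives
$\delta\bP=-\varepsilon P_3\be_3$. We saw that $P_3\ne0$ on the extremals,
so the observation applies.

For the density (\ref{two}), introduce along the helix the vectors
$$
\ba_1=\cos\zeta\,\bd_1+\sin\zeta\,\bd_3,\qquad
\ba_3=-\sin\zeta\,\bd_1+\cos\zeta\,\bd_3 .
$$
They satisfy $\ba_1'=n\ba_3$, $\bd_2'=\Lambda\ba_3$ and
$\ba_3'=-n\ba_1-\Lambda\bd_2$. Choose a nonzero function $h$ supported in
the arc, with $\int h\,\bd_2\,ds=0$. Marking deformed quantities by a bar,
put $\cos\bar\zeta=\cos\zeta+th$ and
\begin{gather*}
\bar\bd_1=\cos\bar\zeta\,\ba_1-\sin\bar\zeta\,\ba_3,\qquad
\bar\bd_2=\bd_2,\qquad
\bar\bd_3=\sin\bar\zeta\,\ba_1+\cos\bar\zeta\,\ba_3,\\
\bar\by'=-\frac\Lambda n\cos\bar\zeta\,\bd_2,\qquad
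\bar\bx=\bar\by-\frac1n\bar\bd_3 .
\end{gather*}
The condition on $h$ allows $\bar\bx$ to coincide with $\bx$ outside the
arc. Differentiation gives $d\bar\bx=\bar\bd_1d\bar s$ and
$$
d\bar s=ds-\frac{d\bar\zeta}{n},\quad \bar\Omega_2=-n,\quad
\bar\omega\,d\bar s=\Lambda\cos\bar\zeta\,ds,\quad
\bar g\,d\bar s=\Lambda\sin\bar\zeta\,ds .
$$
For small $t$ the barred frame is therefore the frame (\ref{gn}) of the
new curve. By (\ref{root}), $F$ changes by $t\gamma\Lambda\int h\,ds$,
which is linear in $t$. By (\ref{P2}), $M_2$, $P_1$ and $P_2$ do not
change, so that
$$
\delta\bP\cdot\bd_1=P_3\,\delta\zeta=-\gamma\Lambda h\not\equiv0 .
$$
The observation applies again.

For the density (\ref{three}) we calculate $Q$ directly. Let the Frenet
frame of the deformed curve be obtained by the finite rotation with vector
$\bar\bw=t\bw+O(t^2)$, and let $d\bar s=(1+\bar\varepsilon)ds$ with
$\bar\varepsilon=t\varepsilon+O(t^2)$. Up to terms of order $t^3$,
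\begin{align*}
\bar\Omega_i\,d\bar s&=\left[\Omega_i+
(\bar\bw'-\tfrac12\bar\bw\times\bar\bw')\cdot\be_i\right]ds,\\
\bar\bx'&=(1+\bar\varepsilon)(\be_1+\bar\bw\times\be_1)
+\tfrac12\bar\bw\times(\bar\bw\times\be_1),\\
\rl(\bar k,\bar\tau)&=P_1+M_1\bar\tau+M_3\bar k+t^2aX^2/v ,
\end{align*}
where $X=\delta k-\eta\,\delta\tau$, and $\bM$, $\bP$ refer to the helix.
Subtract the vanishing integral $\int\bP\cdot(\bar\bx'-\bx')\,ds$ from the
change of $F$. The terms linear in $\bar\bw$ and $\bar\varepsilon$ cancel,
because $\bM'=-\be_1\times\bP$, and we are left with
$$
Q=\int\left[\frac{2a}vX^2-\bM\cdot(\bw\times\bw')
-\bP\cdot\bigl(2\varepsilon\,\bw\times\be_1
+\bw\times(\bw\times\be_1)\bigr)\right]ds .
$$
Take $\bw=-(h'/k)\be_1+h\be_2$, which satisfies the Frenet condition
$\bw'\cdot\be_2=0$. With $u=\bw'\cdot\be_1$ we have
$X=\tau h-\eta u+\eta\tau_0\varepsilon$, and the integrand equals
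$$
\frac{2a}vX^2+(P_1-\tau M_1)h^2+(M_3u+2P_3\varepsilon)h .
$$
On the helix (\ref{law3}),
$$
M_1=2a+\frac{a\tau_0}{v},\quad M_3=2a\eta,\quad
P_1=-\frac{a\tau_0\tau}{v},\quad P_3=-a\tau_0\eta ,
$$
and the second variation factorizes:
\begin{equation}\label{Q}
Q=\frac{2a}v\int(X-\tau h)(X+\tau_0h)\,ds .
\end{equation}
The compactly supported functions $h$ and $X$ determine $\varepsilon$.
They are free, apart from the three linear conditions
$\int(\varepsilon\be_1+\bw\times\be_1)\,ds=0$ which make $\delta\bx$ vanish
outside the arc. These conditions have nonzero solutions both with $h=0$
and with $X=vh/2$. The integrand in (\ref{Q}) is $X^2$ in the first case
and $-(\tau+\tau_0)^2h^2/4$ in the second. Since $\tau\ne-\tau_0$, the
form $Q$ takes both signs. This completes the proof of Assertion 3.

\section{Conclusion}

We have determined all the free energy densities of at most third order
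whose extremals are helices only. Without torsion, the linear density of
Ref.~\cite{FNS} is unique at every order. With torsion, uniqueness gives
way to the explicit list of Assertions 1 and 2. The free function in
(\ref{one}) is fixed, up to the constants of Eq.~(\ref{design}), by the
relation between radius and pitch angle, and could be fitted to observed
helices.

Assertion 3 limits the use of all these models. They are consistent with
the definition adopted in Ref.~\cite{FNS}, where the observed
configurations need only be stationary. However, their helices are not
local minima, even for an arbitrarily short chain with clamped ends and
fixed length. A search for the native state by minimization therefore
needs either further constraints or a different density. Within the
classes considered here, any density with a locally minimizing helix must
also have stationary curves that are not helices.

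The classification for torsion-dependent densities of fourth and higher
order remains open. The family (\ref{all}) supplies helical densities of
every order, and Section 5 shows that their helices are saddle points too.
We do not know whether some other helical density of finite order can have
a stable helix.

\begin{thebibliography}{99}
\bibitem{FNS} A.~Feoli, V.V.~Nesterenko and G.~Scarpetta, Functionals
linear in curvature and statistics of helical proteins, Nucl.\ Phys.\ B
{\bf 705} (2005) 577; arXiv:cond-mat/0211415.
\bibitem{KP} Yu.A.~Kuznetsov and M.S.~Plyushchay, The model of the
relativistic particle with curvature and torsion, Nucl.\ Phys.\ B
{\bf 389} (1993) 181.
\bibitem{ABG} J.~Arroyo, M.~Barros and O.J.~Garay, Models of relativistic
particle with curvature and torsion revisited, Gen.\ Rel.\ Grav.\ {\bf 36}
(2004) 1441; arXiv:hep-th/0310199.
\bibitem{BF1} M.~Barros and A.~Ferr\'andez, A conformal variational
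approach for helices in nature, J.\ Math.\ Phys.\ {\bf 50} (2009) 103529.
\bibitem{BF2} M.~Barros and A.~Ferr\'andez, On the energy density of
helical proteins, J.\ Math.\ Biol.\ {\bf 69} (2014) 1801.
\bibitem{TMH} N.~Thamwattana, J.A.~McCoy and J.M.~Hill, Energy density
functions for protein structures, Quart.\ J.\ Mech.\ Appl.\ Math.\
{\bf 61} (2008) 431.
\bibitem{McCoy} J.A.~McCoy, Helices for mathematical modelling of
proteins, nucleic acids and polymers, J.\ Math.\ Anal.\ Appl.\ {\bf 347}
(2008) 255.
\bibitem{CCG} R.~Capovilla, C.~Chryssomalakos and J.~Guven, Hamiltonians
for curves, J.\ Phys.\ A {\bf 35} (2002) 6571; arXiv:nlin/0204049.
\bibitem{SH} E.L.~Starostin and G.H.M.~van der Heijden, Force and moment
balance equations for geometric variational problems on curves, Phys.\
Rev.\ E {\bf 79} (2009) 066602.
\bibitem{HN} P.~Hartman and L.~Nirenberg, On spherical image maps whose
Jacobians do not change sign, Amer.\ J.\ Math.\ {\bf 81} (1959) 901.
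\end{thebibliography}
\end{document}
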